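\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[text={6.5in,9.0in},centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ball}{\mathbf{B}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Radius bounds for self-repellent fBm]{A short proof of the radius bounds
for\\ self-repellent fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give an elementary proof of the bounds of Chen, Kuzgun, Mueller and Xia on
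  the radius of gyration $R_T$ of self-repellent fractional Brownian motion in
  $\R^d$, for every $d\ge1$ and $H\in(0,1)$. For $d=1$ these bounds say that,
  outside an event of stretched exponentially small probability,
  \[
    R_T\asymp T^{2(1+H)/3}.
  \]
  The proof tilts the law of the path by a single Gaussian variable, a
  coordinate of its endpoint. It needs no stochastic calculus and no estimate
  for Gaussian suprema, and all regimes of $(d,H)$ follow from one inequality.
\end{abstract}

\maketitle

\section{Introduction}

A polymer in a good solvent swells because its monomers cannot overlap. The
\textit{Edwards model}~\cite{edwards} accounts for this by discounting Brownian
paths according to their self-intersections; the lattice counterparts are treated
in~\cite{madras-slade}. Versions built on \textit{fractional Brownian motion}
(fBm) appear in~\cite{grothaus,bornales}. This note concerns the version of Chen,
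Kuzgun, Mueller and Xia~\cite{ckmx}, in which close approaches are penalized.

Fix $d\ge1$ and $H\in(0,1)$. Under a probability $\PP$ with expectation $\E$, let
$B=(B^1,\dots,B^d)$ have independent, continuous, centered Gaussian coordinates
with
\[
  \E\left[B^i_sB^i_t\right]=\tfrac12\left(s^{2H}+t^{2H}-|t-s|^{2H}\right).
\]
In particular, $B_t-B_s$ has covariance matrix $|t-s|^{2H}I_d$. Write
$\Ball_r(y)$ for the open ball with center $y$ and radius $r$, and $K_d$ for the
volume of $\Ball_1(0)$. For $T>0$, the \textit{occupation time} and the
\textit{energy} are
\[
  L_T(y)\coloneqq\int_0^T\mathbf 1_{\Ball_1(y)}(B_t)\,\ud t
  \qquad\text{and}\qquad
  J_T\coloneqq\int_{\R^d}L_T(y)^2\,\ud y .
\]
The \textit{self-repellent fBm} of strength $\beta>0$ is the process
$\{B_t\}_{0\le t\le T}$ under the measure
\[
  \ud\Q_T\coloneqq Z_T^{-1}e^{-\beta J_T}\,\ud\PP,
  \qquad Z_T\coloneqq\E\left[e^{-\beta J_T}\right].
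\]
Its size is measured by the \textit{radius of gyration} $R_T\ge0$, where
\[
  R_T^2\coloneqq\frac1T\int_0^T\left|B_t-\overline B_T\right|^2\ud t,
  \qquad \overline B_T\coloneqq\frac1T\int_0^TB_t\,\ud t .
\]

The Flory-type prediction of~\cite{bornales} is that the size grows like
$T^{2(1+H)/(2+d)}$. It was confirmed for $d=1$ in~\cite[Theorem~1.1]{ckmx}.

\begin{theorem}[$d=1$]\label{T:one}
  Let $d=1$. There are $A,C_*,C^*>0$, depending only on $H$, with the following
  property. For each $\beta>0$ there is $T_\beta\ge e$ such that, for
  $T\ge T_\beta$,
  \[
    \Q_T\left(C_*\le\frac{R_T}{\beta^{1/3}T^{2(1+H)/3}}\le C^*\right)
    \ge1-2\exp\left(-A\beta^{2/3}T^{2(2-H)/3}\right).
  \]
\end{theorem}

This is a special case of the main result of that
paper,~\cite[Theorem~1.2]{ckmx}, which is the statement we reprove. It involves
the rates $\gamma_{d,H}$ and $F_{d,H}$ of Table~\ref{Tb:rates}. For $dH<1$ the
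table uses
\[
  \kappa\coloneqq\frac{2(1-H)}{3-(d+2)H}\in(0,1),
  \qquad\text{which satisfies}\qquad
  (2-dH)\kappa=1+\frac{(1-2H)(1-dH)}{3-(d+2)H}.
\]
By this identity, the rates are exactly those of~\cite[Table~1]{ckmx}.

\begin{table}[htbp]
  \centering
  \renewcommand{\arraystretch}{1.4}
  \begin{tabular}{|c|l|c|c|}
    \hline
          & Regime            & $\gamma_{d,H}(\beta)$        & $F_{d,H}(T)$       \\ \hline
    (i)   & $dH<1$            & $\beta^{\kappa}$             & $T^{(2-dH)\kappa}$ \\
    (ii)  & $dH>1$, $H\ge1/2$ & $\beta^{2/3}$                & $T^{2(2-H)/3}$     \\
    (iii) & $d=2$, $H=1/2$    & $\beta^{1/2}\vee\beta^{2/3}$ & $T$                \\
    (iv)  & $dH=1$, $H<1/2$   & $\beta$                      & $T\log T$          \\
    (v)   & $dH>1$, $H<1/2$   & $\beta$                      & $T$                \\ \hline
  \end{tabular}
  \medskip
  \caption{The rates in Theorem~\ref{T:main}. Dimension one falls under (i), with
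  $\kappa=2/3$.}
  \label{Tb:rates}
\end{table}

\begin{theorem}[$d\ge1$]\label{T:main}
  Let $d\ge1$ and $H\in(0,1)$, and put
  \[
    \underline R_T\coloneqq
      \left(\frac{\beta T^2}{\gamma_{d,H}(\beta)F_{d,H}(T)}\right)^{1/d},
    \qquad
    \overline R_T\coloneqq
      \left(\gamma_{d,H}(\beta)F_{d,H}(T)\,T^{2H}\right)^{1/2}.
  \]
  For each $\beta>0$ there is $T_\beta\ge e$ such that, for $T\ge T_\beta$,
  \[
    \Q_T\left(C_*\,\underline R_T\le R_T\le C^*\,\overline R_T\right)
    \ge1-2\exp\big(-A\,\gamma_{d,H}(\beta)F_{d,H}(T)\big).
  \]
  Here $A=A(d,H)>0$ is the constant of Lemma~\ref{L:Z} below, and
  \[
    C_*\coloneqq\left(\frac{c_d}{2A}\right)^{1/d},\qquad
    C^*\coloneqq(8dA)^{1/2},\qquad
    c_d\coloneqq\frac{9K_d}{2^{5+d}}.
  \]
\end{theorem}

The numerical value of $c_d$ corrects the one printed in~\cite{ckmx} by a
normalizing factor; see Remark~\ref{R:const}. The theorem follows at once from
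two lemmas.

\begin{lemma}\label{L:flory}
  For all $\beta,T>0$,
  \[
    \E^{\Q_T}\left[e^{\Phi_T(R_T)}\right]\le\frac{2}{Z_T},
    \qquad\text{where}\quad
    \Phi_T(r)\coloneqq\frac{2c_d\,\beta T^2}{(1+r)^d}+\frac{r^2}{4d\,T^{2H}}.
  \]
\end{lemma}

\begin{lemma}\label{L:Z}
  There is $A=A(d,H)>0$ such that, for all $\beta>0$ and $T\ge e$,
  \[
    -\log Z_T\le A\,\gamma_{d,H}(\beta)F_{d,H}(T).
  \]
\end{lemma}

The function $\Phi_T$ is essentially the Flory free energy behind the prediction
of~\cite{bornales}. Its first term comes from a Cauchy--Schwarz argument that we
take from~\cite{ckmx,mueller-neuman}. We also follow those papers, and ultimately
Bolthausen~\cite{bolthausen}, in bounding $Z_T$ by a change of measure and
Jensen's inequality. The proof differs from that of~\cite{ckmx}, the only earlier
one we know, in three ways.

The main difference is the change of measure. In~\cite{ckmx} the path receives an
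exactly linear drift. This requires Wiener integrals against fBm, together with
the fundamental martingale and the Girsanov formula of Norros, Valkeila and
Virtamo~\cite{nvv}. However, only a lower bound on the speed of the drift matters.
Tilting by the single variable $B^1_T$ gives such a bound for every $H$, at a cost
of the same order, because of the one-line inequality~\eqref{E:slope}. Second, we
dominate the interaction by a Gaussian kernel, whose expectation is explicit. One
integral then replaces the case analysis of~\cite{ckmx}, and one formula for the
drift, or no drift at all, replaces its five choices. Third, $R_T^2$ is a time
average, so convexity controls its upper tail. The theorem on Gaussian suprema
that~\cite{ckmx} quotes from~\cite{adler-taylor} is therefore not needed.

Some of these devices have close relatives. For $H=1/2$ the endpoint tilt is the
usual Girsanov density. Li and Mueller~\cite{li-mueller} use it for the Coulomb
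interaction, which they write as a mixture of Gaussian kernels. The effect of
\textit{conditioning} on a distant endpoint on self-intersection local times was
studied by Dorogovtsev and Izyumtseva~\cite{dorogovtsev} for Brownian motion, and
by Izyumtseva and KhudaBukhsh~\cite{izyumtseva} for Volterra processes. For fBm
with $dH<1$, the latter paper finds the decay exponent $\theta$
of~\eqref{E:I} below, which also occurs in~\cite{ckmx}. Unlike conditioning,
tilting leaves the covariance unchanged, so we need no local nondeterminism.

Section~\ref{S:proof} contains all the proofs, and Section~\ref{S:disc} adds an
example and two remarks. The appendix records the two textbook identities for
Gaussian vectors that we use. No result of the papers cited above is assumed.

\section{Proof of the main result}\label{S:proof}

We first deduce the theorem, and then prove the two lemmas.

\begin{proof}[Proof of Theorem~\ref{T:main}]
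  Put $G\coloneqq A\gamma_{d,H}(\beta)F_{d,H}(T)$,
  $r_*\coloneqq C_*\underline R_T$ and $r^*\coloneqq C^*\overline R_T$, so that
  \[
    \frac{c_d\,\beta T^2}{r_*^d}=2G=\frac{(r^*)^2}{4d\,T^{2H}}.
  \]
  In every regime $F_{d,H}(T)=o(T^2)$. Hence $r_*\to\infty$, and there is
  $T_\beta\ge e$ such that $(1+r_*)^d\le2r_*^d$ for $T\ge T_\beta$. For such $T$,
  the first term of $\Phi_T(r)$ is at least $2G$ when $r\le r_*$, and the second
  is at least $2G$ when $r\ge r^*$. By Markov's inequality and the two lemmas,
  \[
    \Q_T\big(R_T\notin[r_*,r^*]\big)
    \le\Q_T\big(\Phi_T(R_T)\ge2G\big)
    \le\frac{2e^{-2G}}{Z_T}\le2e^{-G}.\qedhere
  \]
\end{proof}

\subsection{An exponential moment---Proof of Lemma~\ref{L:flory}}

By Chebyshev's inequality, the times $t\in[0,T]$ with
$|B_t-\overline B_T|\le2R_T+1$ have measure at least $3T/4$. At each of them,
$\Ball_1(B_t)$ lies in $D\coloneqq\Ball_{2R_T+2}(\overline B_T)$. Thus
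$\int_DL_T(y)\,\ud y\ge3K_dT/4$, and the Cauchy--Schwarz inequality gives
\[
  J_T\ge\frac{(3K_dT/4)^2}{K_d(2R_T+2)^d}=\frac{2c_dT^2}{(1+R_T)^d}.
\]
So the weight $e^{-\beta J_T}$ absorbs the first term of $\Phi_T(R_T)$. For the
second term, note that
\[
  \frac{R_T^2}{T^{2H}}\le\frac1T\int_0^T\frac{|B_t|^2}{T^{2H}}\,\ud t
  \le\frac1T\int_0^T\left|t^{-H}B_t\right|^2\ud t,
\]
and that $t^{-H}B_t$ is a standard Gaussian vector. Jensen's inequality for the
time average, formula~\eqref{E:square} with $a=-1/(2d)$, and Bernoulli's
inequality now yield
\[
  Z_T\,\E^{\Q_T}\left[e^{\Phi_T(R_T)}\right]
  \le\frac1T\int_0^T\E\exp\left(\frac{|t^{-H}B_t|^2}{4d}\right)\ud t
  =\left(1-\frac1{2d}\right)^{-d/2}\le\sqrt2 .
\]
This proves Lemma~\ref{L:flory}.\qed

\subsection{Tilting by the endpoint---Proof of Lemma~\ref{L:Z}}

For $\lambda\ge0$, let
\[
  \xi\coloneqq\frac{\lambda B^1_T}{HT^{2H-1}},\qquad
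  v\coloneqq\Var\xi=\frac{\lambda^2T^{2-2H}}{H^2},\qquad
  \ud\PP^\lambda\coloneqq e^{\xi-v/2}\,\ud\PP,
\]
and write $\E^\lambda$ for the expectation under $\PP^\lambda$.
By~\eqref{E:tilt}, a vector that is jointly Gaussian with $\xi$ stays Gaussian
under $\PP^\lambda$. Its covariance matrix is unchanged, and its mean moves by its
covariance with $\xi$. In particular $\E^\lambda\xi=v$, so by Jensen's inequality
\begin{equation}\label{E:jensen}
  -\log Z_T=-\log\E^\lambda\left[e^{-\beta J_T-\xi+v/2}\right]
  \le\frac v2+\beta\,\E^\lambda J_T .
\end{equation}
Below, $C$ denotes a positive constant depending only on $d$ and $H$, not always
the same one.

\medskip\noindent\textbf{The speed of the drift.}
Let $g(t)\coloneqq\E[B^1_tB^1_T]=\frac12\left(t^{2H}+T^{2H}-(T-t)^{2H}\right)$.
Since $H<1$, we have $x^{2H-1}\ge T^{2H-2}x$ for $0<x\le T$. Hence, for $0<t<T$,
\begin{equation}\label{E:slope}
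  g'(t)=H\left(t^{2H-1}+(T-t)^{2H-1}\right)\ge HT^{2H-1}.
\end{equation}
Now $\E^\lambda B^1_t=\lambda g(t)/(HT^{2H-1})$. So for $s,t\in[0,T]$ and
$r=|t-s|$, the increment $B_t-B_s$ is Gaussian under $\PP^\lambda$, with
covariance $r^{2H}I_d$ and a mean of length at least $\lambda r$.

\medskip\noindent\textbf{The mean energy.}
Two unit balls overlap in volume at most $K_d$, and only if their centers are less
than $2$ apart. Therefore
\begin{equation}\label{E:overlap}
  J_T=\int_0^T\!\!\int_0^T\big|\Ball_1(B_s)\cap\Ball_1(B_t)\big|\,\ud s\,\ud t
  \le e^2K_d\int_0^T\!\!\int_0^Te^{-|B_t-B_s|^2/2}\,\ud s\,\ud t .
\end{equation}
Put $w=w(r)\coloneqq1\vee r^H$, so that $w^2\le1+r^{2H}\le2w^2$.
Formula~\eqref{E:square} with $a=1$ gives
\[
  \E^\lambda J_T\le2e^2K_d\,T\int_0^Tw^{-d}
     \exp\left(-\frac{\lambda^2r^2}{4w^2}\right)\ud r .
\]
Substitute $u=r/w=r\wedge r^{1-H}$. Then $u\le T$, $\ud u/\ud r\ge(1-H)/w$ for
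$r\ne1$, and $w=(1\vee u)^{H/(1-H)}$. We obtain
$\E^\lambda J_T\le CT\,I(\lambda)$, where
\begin{equation}\label{E:I}
  I(\lambda)\coloneqq\int_0^T(1\vee u)^{\theta-1}e^{-\lambda^2u^2/4}\,\ud u,
  \qquad
  \theta\coloneqq1-\frac{(d-1)H}{1-H}=\frac{1-dH}{1-H}.
\end{equation}
Together with~\eqref{E:jensen}, this shows that for all $d$, $H$ and
$\lambda\ge0$,
\begin{equation}\label{E:master}
  -\log Z_T\le C\left(\lambda^2T^{2-2H}+\beta T\,I(\lambda)\right).
\end{equation}

\medskip\noindent\textbf{The choice of $\lambda$.}
In regimes (iv) and (v), take $\lambda=0$. In (iv) we have $\theta=0$ and
$I(0)=1+\log T\le2\log T$. In (v) we have $\theta<0$ and $I(0)\le1+1/|\theta|$.
In both cases \eqref{E:master} is the required bound.

Otherwise, let $p=\theta$ in regime (i), and $p=1$ in regimes (ii) and (iii).
Then $p>0$ and $\theta\le p\le1$. Hence $(1\vee u)^{\theta-1}\le u^{p-1}$, and for
$\lambda>0$,
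\[
  I(\lambda)\le\int_0^\infty u^{p-1}e^{-\lambda^2u^2/4}\,\ud u=C\lambda^{-p}.
\]
Choose $\lambda^{2+p}=\beta T^{2H-1}$, which makes
$\lambda^2T^{2-2H}=\beta T\lambda^{-p}$. Then~\eqref{E:master} becomes
\[
  -\log Z_T\le C\left(\beta\,T^{1+p(1-H)}\right)^{2/(2+p)}.
\]
For $p=\theta$ the right side is $C(\beta T^{2-dH})^\kappa$, which is (i). For
$p=1$ it is $C\beta^{2/3}T^{2(2-H)/3}$, which is (ii) and, at $H=1/2$, implies
(iii). This proves Lemma~\ref{L:Z}.\qed

\section{Discussion}\label{S:disc}

Nothing in this section is needed for the proof.

\begin{example}[Planar Brownian motion]
  Let $d=2$, $H=1/2$ and $\beta\le1$. Then $\theta=0$ and
  \[
    I\big(\sqrt\beta\,\big)\le1+\int_{\sqrt\beta}^\infty e^{-u^2/4}\,\frac{\ud u}u
    \le C\log(e/\beta).
  \]
  So~\eqref{E:master} gives $-\log Z_T\le C\beta\log(e/\beta)\,T$. The deduction
  of Theorem~\ref{T:main} does not depend on the form of $\gamma_{d,H}$. The
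  theorem therefore also holds with $\beta\log(e/\beta)$ in place of
  $\beta^{1/2}$ in regime (iii), which narrows the window for $R_T$ when $\beta$
  is small. The powers of $T$ are unchanged.
\end{example}

\begin{remark}\label{R:const}
  In the arXiv version of~\cite{ckmx}, the constants have the form
  $C_*=(C_</(2A))^{1/d}$ and $C^*=(2A/C_>)^{1/2}$. There $A$ and $C_>$ are
  unspecified, and $C_<=9/(2^{5+d}K_d)$. Our constants have the same form, with
  $1/(4d)$ for $C_>$ and $c_d=K_d^2C_<$ for $C_<$. The factor $K_d^2$ arises
  because $L_T$ has total mass $K_dT$ rather than $T$. For $d\le12$ we have
  $K_d>1$, so our value gives the stronger bound.

  For large $d$ the printed value has to be corrected. It enters through the
  estimate
  $\E[\mathbf 1_{\{R_T\le r\}}e^{-\beta J_T}]\le\exp(-C_<\beta T^2/r^d)$, stated
  in~\cite[Lemma~1.3]{ckmx} for all $T$ and all $r\ge1$. Take $r=1$, and $T>0$ so
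  small that $\PP(R_T\le1)>0$. The equality in~\eqref{E:overlap} shows that
  $J_T\le K_dT^2$, so letting $\beta\to\infty$ forces $C_<\le K_d$. This fails for
  large $d$, since $2^dK_d^2\to0$. The correction does not affect the dependence
  on $\beta$ or $T$.
\end{remark}

\begin{remark}
  Self-similarity is not essential. Let the coordinates of $B$ be independent
  copies of a continuous centered Gaussian process that starts at $0$ and has
  stationary increments. Suppose that its variance function $V$ is $C^1$ on
  $(0,\infty)$, with $V'(t)\asymp t^{2H-1}$ there. Then $V(t)\asymp t^{2H}$, and
  $g'(t)=\frac12(V'(t)+V'(T-t))$ satisfies~\eqref{E:slope} up to a constant
  factor. Section~\ref{S:proof} uses nothing else about the covariance, so
  Theorem~\ref{T:main} holds for this process, with $A$, $C_*$, $C^*$ and
  $T_\beta$ depending also on $V$.
\end{remark}

\appendix

\section{Two Gaussian identities}

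Let $(X,\xi)$ be a centered Gaussian vector in $\R^n\times\R$, and let
$v=\Var\xi$. For $z\in\R^n$, the variable $z\cdot X+\xi$ is a centered Gaussian,
so
\begin{equation}\label{E:tilt}
  \E\left[e^{z\cdot X}\,e^{\xi-v/2}\right]
  =\exp\left(z\cdot\E[\xi X]+\tfrac12\Var(z\cdot X)\right).
\end{equation}
Thus $e^{\xi-v/2}\,\ud\PP$ is a probability measure, under which $X$ is Gaussian
with mean $\E[\xi X]$ and its original covariance.

Next, let $X$ be Gaussian in $\R^d$ with mean $m$ and covariance $\sigma^2I_d$,
and let $a\in\R$ satisfy $1+a\sigma^2>0$. Completing the square in each
coordinate gives
\begin{equation}\label{E:square}
  \E\left[e^{-a|X|^2/2}\right]
  =\left(1+a\sigma^2\right)^{-d/2}
   \exp\left(-\frac{a|m|^2}{2(1+a\sigma^2)}\right).
\end{equation}

\end{document}
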